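\documentclass{amsart}

\usepackage{amssymb,amsmath,cite}

\DeclareMathOperator{\con}{con}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Gusev's limit variety of monoids]{A short proof of Gusev's theorem on a limit variety of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gusev constructed a finitely generated monoid variety $\mathbf J$ that has no finite identity basis although each of its proper subvarieties has one. We give a short self-contained proof of this theorem. One induction shows that every subvariety of $\mathbf J$ is defined within $\mathbf J$ by some of nine identities in at most four letters. The absence of a finite basis is checked directly on the defining identities.
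\end{abstract}

\maketitle

\section{Introduction and summary}
\label{introduction}

A variety is \emph{finitely based} if finitely many identities define it. The minimal non-finitely based varieties are known as \emph{limit varieties}. By Zorn's lemma there is one inside every non-finitely based variety, but explicit examples are hard to find. For monoids, the first two were given by Jackson~\cite{Jackson-05} and the third by Zhang and Luo~\cite{Zhang-Luo-19}. The next one, Gusev's variety $\mathbf J$~\cite{Gusev-20}, is the subject of this note. It appears in the classifications of limit varieties of aperiodic monoids with commuting idempotents~\cite{Gusev-21} and of $\mathcal J$-trivial monoids~\cite{Gusev-Sapir-22}. Later examples are surveyed in~\cite[Section~2]{Gusev-Sapir-25}.

We write letters in italics and words in bold. Words may be empty, and the empty word is denoted by $1$. For $n\ge1$ and a permutation $\pi$ in the symmetric group $S_n$, let
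$$
\mathbf w_n[\pi]=x\,z_{1\pi}\cdots z_{n\pi}\,x\,t_1z_1\cdots t_nz_n,\qquad
\mathbf w_n'[\pi]=x^2\,z_{1\pi}\cdots z_{n\pi}\,t_1z_1\cdots t_nz_n.
$$
The monoid variety $\mathbf J$ is defined by the identities
\begin{align}
\label{double}
xyx&\approx xyx^2,\\
\label{squares}
x^2y^2&\approx y^2x^2,\\
\label{swap}
xyzxy&\approx yxzxy,\\
\label{insert}
xyxztx&\approx xyxzxtx,\\
\label{series}
\mathbf w_n[\pi]&\approx\mathbf w_n'[\pi]\qquad(n\ge1,\ \pi\in S_n).
\end{align}
A variety is \emph{finitely generated} if a single finite algebra generates it. We give a new proof of the following result.

\begin{theorem}[Gusev~\cite{Gusev-20}]
\label{main}
The variety $\mathbf J$ is finitely generated and is a limit variety of monoids.
\end{theorem}

A finitely based, finitely generated variety with finitely many subvarieties is a \emph{Cross} variety, and a minimal non-Cross variety is \emph{almost Cross}. The same proof yields the companion statement.

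\begin{corollary}[Gusev~\cite{Gusev-20}]
\label{almost Cross}
$\mathbf J$ is an almost Cross variety.
\end{corollary}

The proof in~\cite{Gusev-20} computes the twelve-element subvariety lattice of $\mathbf J$, using earlier descriptions of the identities and the subvarieties of several smaller varieties. It obtains finite generation from results in~\cite{Jackson-05,Sapir-87}, and it excludes a finite basis by examining how an arbitrary identity of $\mathbf J$ of bounded length acts on certain long words. A shortcut is also indicated there: once $\mathbf J$ is known to have a particular unique maximal subvariety, a theorem of Lee~\cite{Lee-12} (reproved in~\cite{Sapir-15}) supplies finite bases for the proper subvarieties. Further theorems of this kind are~\cite[Proposition~3.1]{Gusev-21} and~\cite[Proposition~3.1]{Gusev-Sapir-22}. O.~Sapir~\cite{Sapir-21} extracted a sufficient condition for the non-finite basis property from Gusev's argument and found a 31-element generator of $\mathbf J$.

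The proof below uses none of these results; it relies only on the completeness of equational logic. There are two simplifications. First, we sort one side of an identity into the other by adjacent transpositions, and we allow letters that occur only once to move as well. This treats all subvarieties at once, with no lattice to compute and no word problem to solve. It gives both finite generation and the finite bases. Second, if $\mathbf J$ were finitely based, then finitely many of its \emph{defining} identities would form a basis. So only the five displayed types of identities need to be examined.

Several ingredients come from~\cite{Gusev-20} and are proved here again. Our Lemma~\ref{rules}(iv) is Lemma~3.3 there. The reduction to three occurrences of a letter and the test words of Section~\ref{proof} are also Gusev's, and Case~3 in Section~\ref{subvarieties} condenses arguments from the proofs of his Lemma~3.4 and Proposition~3.1. Sorting by adjacent transpositions is the standard method of removing critical pairs; see~\cite{Jackson-Sapir-00,Sapir-15}. Related lists of identities defining subvarieties appear in~\cite[Section~3]{Gusev-21} and~\cite[Subsection~2.5]{Gusev-Lee-Zhang-26}; the latter includes the identities $\beta_1,\beta_2,\beta_3$ below.

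Section~\ref{preliminaries} turns the defining identities into rules for rewriting words. In Section~\ref{subvarieties} we find defining identities for the subvarieties of $\mathbf J$, and in Section~\ref{proof} we prove Theorem~\ref{main} and Corollary~\ref{almost Cross}.

\section{Preliminaries}
\label{preliminaries}

The set of letters of a word $\mathbf w$ is denoted by $\con(\mathbf w)$. Those occurring exactly once are \emph{simple} in $\mathbf w$, and the others are \emph{multiple}. Erasing all letters other than $x_1,\dots,x_k$ from $\mathbf w$ gives the word $\mathbf w(x_1,\dots,x_k)$. In monoids, an identity $\mathbf u\approx\mathbf v$ implies $\mathbf u(x_1,\dots,x_k)\approx\mathbf v(x_1,\dots,x_k)$. Subwords are always contiguous.

We use Birkhoff's completeness theorem in the following form; see~\cite[Section~II.14]{Burris-Sankappanavar-81}.

\begin{lemma}
\label{deduction}
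An identity $\mathbf u\approx\mathbf v$ follows from a set $\Sigma$ of monoid identities if and only if $\mathbf u$ can be transformed into $\mathbf v$ by finitely many steps $\mathbf a\xi(\mathbf s)\mathbf b\to\mathbf a\xi(\mathbf s')\mathbf b$, where $\mathbf a,\mathbf b$ are words, $\xi$ is a substitution of words for letters, and $\Sigma$ contains $\mathbf s\approx\mathbf s'$ or $\mathbf s'\approx\mathbf s$.\qed
\end{lemma}

\begin{lemma}
\label{rules}
The following identities hold in $\mathbf J$:
\begin{itemize}
\item[\textup{(i)}] $\mathbf px\mathbf q\approx\mathbf px^2\mathbf q$ if $x\in\con(\mathbf p)$;
\item[\textup{(ii)}] $\mathbf pxy\mathbf q\approx\mathbf pyx\mathbf q$ if $x,y\in\con(\mathbf p)$;
\item[\textup{(iii)}] $\mathbf p\mathbf q\approx\mathbf px\mathbf q$ if $x$ occurs at least twice in $\mathbf p$ and at least once in $\mathbf q$;
\item[\textup{(iv)}] $\mathbf px\mathbf rx\mathbf q\approx\mathbf px^2\mathbf r\mathbf q$ if every letter of $\mathbf r$ is multiple in $\mathbf px\mathbf rx\mathbf q$.
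\end{itemize}
\end{lemma}

\begin{proof}
Claims (i) and (iii) restate~\eqref{double} and~\eqref{insert}, and (ii) follows from (i) and~\eqref{squares}.

We prove (iv) by induction on the length $n$ of $\mathbf r$, the case $n=0$ being trivial. Suppose that a letter $y$ of $\mathbf r$ does not occur in $\mathbf q$, and write $\mathbf r=\mathbf r_1y\mathbf r_2$ with $y\notin\con(\mathbf r_2)$. This occurrence of $y$ is not the first one on either side of the identity: either $y=x$, or it is the last occurrence of a multiple letter. So (i) and the induction hypothesis let us replace $y\mathbf r_2$ by $y^2\mathbf r_2$ and then by $y\mathbf r_2y$. Using (ii) as well, we get
$$
\mathbf px\mathbf rx\mathbf q\approx\mathbf px\mathbf ryx\mathbf q\approx\mathbf px\mathbf rx\,y\mathbf q
\quad\text{and}\quad
\mathbf px^2\mathbf r\mathbf q\approx\mathbf px^2\mathbf r\,y\mathbf q.
$$
Thus we may replace $\mathbf q$ by $y\mathbf q$. Repeating this and then applying (i), we may assume that every letter occurs in $\mathbf q$ at least as often as in $\mathbf r$.

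Match the $n$ positions of $\mathbf r$ with $n$ distinct positions of $\mathbf q$ carrying the same letters, and number the latter from left to right. Let $j\pi$ be the number matched with the $j$th position of $\mathbf r$. Then one application of $\mathbf w_n[\pi]\approx\mathbf w_n'[\pi]$ gives the required identity.
\end{proof}

From now on we refer to the four parts of Lemma~\ref{rules} as rules (i)--(iv). Call a word \emph{reduced} if each of its multiple letters occurs exactly three times.

\begin{corollary}
\label{reduced}
Every word is equal in $\mathbf J$ to a reduced word.
\end{corollary}

\begin{proof}
If a letter occurs exactly twice, double its second occurrence by rule~(i). While a letter occurs more than three times, delete its third occurrence by rule~(iii).
\end{proof}

\section{The subvarieties of $\mathbf J$}
\label{subvarieties}

Let $\Delta$ be the set of the following nine identities:
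\begin{align*}
\alpha_1&\colon\ x\approx1, & \beta_1&\colon\ yx^2\approx xyx, & \gamma_1&\colon\ xyzxty\approx yxzxty,\\
\alpha_2&\colon\ x\approx x^2, & \beta_2&\colon\ xyx\approx x^2yx, & \gamma_2&\colon\ x^2yty\approx yx^2ty,\\
\alpha_3&\colon\ xy\approx yx, & \beta_3&\colon\ x^2yx\approx x^2y, & \gamma_3&\colon\ xzxyty\approx xzyxty.
\end{align*}
This section establishes the main step of the proof.

\begin{proposition}
\label{nine}
Every subvariety of $\mathbf J$ is defined within $\mathbf J$ by those identities from $\Delta$ that it satisfies.
\end{proposition}

We begin with two lemmas about $\Delta$.

\begin{lemma}
\label{implications}
Within $\mathbf J$ we have
$$
\alpha_1\Rightarrow\alpha_2\Rightarrow\alpha_3\Rightarrow\beta_1\Rightarrow\beta_2\Rightarrow\gamma_1\Rightarrow\gamma_2\Rightarrow\gamma_3
\quad\text{and}\quad
\beta_3\Rightarrow\gamma_1.
$$
\end{lemma}

\begin{proof}
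The implications $\alpha_1\Rightarrow\alpha_2$ and $\alpha_3\Rightarrow\beta_1$ are obvious, and $\alpha_2\Rightarrow\alpha_3$ follows from~\eqref{squares}. For $\beta_1\Rightarrow\beta_2$ and $\gamma_2\Rightarrow\gamma_3$, multiply on the left by $x$ and by $xz$ respectively, and use rule~(i). For $\gamma_1\Rightarrow\gamma_2$, erase $z$ and use rule~(iv).

The identity $\beta_2$ doubles any non-last occurrence of a letter, so together with~\eqref{squares} it gives
$$
xyzxty\approx x^2y^2zxty\approx y^2x^2zxty\approx yxzxty.
$$
Finally, $\beta_3$ and rule~(i) let us append to a word any of its multiple letters, so together with~\eqref{swap} they give
\[
xyzxty\approx xyzxty\,xy\approx yxzxty\,xy\approx yxzxty.\qedhere
\]
\end{proof}

\begin{lemma}
\label{crossing}
If $0\le a<i\le b\le3$, then $x^ayx^{3-a}\approx x^byx^{3-b}$ implies $\beta_i$ within $\mathbf J$.
\end{lemma}

\begin{proof}
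By rule~(i), the word $x^kyx^{3-k}$ is equal in $\mathbf J$ to $\mathbf f_k$, where
$$
\mathbf f_0=yx^2,\quad\mathbf f_1=xyx,\quad\mathbf f_2=x^2yx,\quad\mathbf f_3=x^2y.
$$
Since $\beta_i$ is $\mathbf f_{i-1}\approx\mathbf f_i$, there is nothing to prove if $b=a+1$. Modulo rule~(i), left multiplication by $x$ turns $\mathbf f_0\approx\mathbf f_2$ into $\mathbf f_1\approx\mathbf f_2$, which settles the case $(a,b)=(0,2)$. If $a\le1$ and $b=3$, then right multiplication by $x$ turns $\mathbf f_a\approx\mathbf f_3$ into $\mathbf f_a\approx\mathbf f_2$. Hence $\beta_3$ holds, and the preceding cases apply to $\mathbf f_a\approx\mathbf f_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nine}]
Let $\mathbf V\subseteq\mathbf J$, and let $\mathbf W$ be the subvariety of $\mathbf J$ defined by the identities from $\Delta$ that hold in $\mathbf V$. Then $\mathbf V\subseteq\mathbf W$. We must show that every identity $\mathbf u\approx\mathbf v$ of $\mathbf V$ holds in $\mathbf W$. In doing so, we may replace either side by a word equal to it in $\mathbf W$.

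By Corollary~\ref{reduced}, we may take $\mathbf u$ and $\mathbf v$ reduced. Note that $x^2\approx x^3$ holds in $\mathbf J$. If some letter occurs on one side only, then $\mathbf V$ satisfies $x\approx1$ or $x^3\approx1$, and hence $\alpha_1$; so $\mathbf W$ is trivial and we are done. If a letter $x$ occurs once on one side and three times on the other, then $\mathbf V$ satisfies $\alpha_2$. Hence so does $\mathbf W$, and we replace the single $x$ by $x^3$. Thus we may assume that $\mathbf u$ and $\mathbf v$ are reduced and are rearrangements of each other.

Identify the $k$th occurrence of each letter in $\mathbf u$ with its $k$th occurrence in $\mathbf v$. An \emph{inversion} is a pair of occurrences that stand in opposite orders in the two words. We use induction on the number of inversions. If there are none, then $\mathbf u=\mathbf v$. Otherwise two adjacent occurrences in $\mathbf u$, necessarily of distinct letters $x$ and $y$, form an inversion. Transposing them removes exactly one inversion. So it suffices to show that $\mathbf W$ satisfies the identity
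\begin{equation}
\label{goal}
\mathbf p\,xy\,\mathbf q\approx\mathbf p\,yx\,\mathbf q
\end{equation}
that expresses this transposition. Here $\mathbf u$ may be either side, so we are free to interchange the names $x$ and $y$. Let the displayed $x$ be the $i$th occurrence of $x$.

\medskip

\emph{Case} 1: both letters are simple. Then $\mathbf u(x,y)\approx\mathbf v(x,y)$ is $\alpha_3$, so $\mathbf W$ is commutative.

\medskip

\emph{Case} 2: $x$ is multiple and $y$ is simple. The words $\mathbf u(x,y)$ and $\mathbf v(x,y)$ are, in some order, $x^ayx^{3-a}$ and $x^byx^{3-b}$ with $a<i\le b$. By Lemma~\ref{crossing}, the identity $\beta_i$ holds in $\mathbf V$, and hence in $\mathbf W$. If $i=3$, then rule~(i), $\beta_3$ and rule~(iii) give
\begin{equation}
\label{third}
\mathbf pxy\mathbf q\approx\mathbf px^2y\mathbf q\approx\mathbf px^2yx\mathbf q\approx\mathbf pyx\mathbf q.
\end{equation}
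If $i\le2$, then $\mathbf W$ satisfies $\beta_2$ by Lemma~\ref{implications}, and so it satisfies
$$
xztx\approx x^2ztx\approx x^2zxtx\approx xzxtx.
$$
That is, $x$ can be inserted or deleted anywhere between two other occurrences of $x$. For $i=2$, both sides of~\eqref{goal} are therefore equal in $\mathbf W$ to $\mathbf py\mathbf q$. For $i=1$, we have $x\in\con(\mathbf q)$, and using $\beta_1$ in the middle step we get
$$
\mathbf pxy\mathbf q\approx\mathbf pxyx\mathbf q\approx\mathbf pyx^2\mathbf q\approx\mathbf pyx\mathbf q.
$$

\medskip

\emph{Case} 3: both letters are multiple. Name them so that the second $x$ precedes the second $y$ in $\mathbf u$. If $y\in\con(\mathbf p)$, then $x$ occurs at least twice before the displayed $y$ in $\mathbf u$, so $x\in\con(\mathbf p)$ and rule~(ii) applies. If $i=3$, then the chain~\eqref{third} holds in $\mathbf J$, its middle step now following from rules~(i) and~(iv). So let $y\notin\con(\mathbf p)$ and $i\le2$. Write $\mathbf q=\mathbf q_1y\mathbf q_2$, where this $y$ is the second one in $\mathbf u$.

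Suppose that the third $x$ follows the second $y$, or precedes it with no simple letter in between. Then on both sides of~\eqref{goal} we can insert an $x$ immediately before the second $y$. In the first situation this is rule~(iii). In the second, we double the third $x$ by rule~(i) and move the new copy to the right by rule~(iv). The resulting identity
$$
\mathbf p\,xy\,\mathbf q_1\,xy\,\mathbf q_2\approx\mathbf p\,yx\,\mathbf q_1\,xy\,\mathbf q_2
$$
follows from~\eqref{swap}. We may therefore assume that some simple letter $t$ lies after the third $x$ and before the second $y$ in $\mathbf u$.

If $i=2$ and no simple letter lies between the first two occurrences of $x$, then rule~(iv) moves the second $x$ next to the first and turns both sides of~\eqref{goal} into the same word. Three possibilities remain.
\begin{itemize}
\item[(a)] $i=1$, and a simple letter $z$ lies between the first two occurrences of $x$. Then $x\in\con(\mathbf q_1)$, so~\eqref{goal} is one application of $\gamma_1$.
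\item[(b)] $i=1$, and there is no such letter. Then $\mathbf q=\mathbf rx\mathbf q'$, where all letters of $\mathbf r$ are multiple in $\mathbf u$ and $y\in\con(\mathbf q')$. So~\eqref{goal} follows from rule~(iv) and $\gamma_2$:
$$
\mathbf pxy\mathbf rx\mathbf q'\approx\mathbf px^2y\mathbf r\mathbf q'\approx\mathbf pyx^2\mathbf r\mathbf q'\approx\mathbf pyx\mathbf rx\mathbf q'.
$$
\item[(c)] $i=2$, and a simple letter $z$ lies between the first two occurrences of $x$. Then $x\in\con(\mathbf p)$ and $y\in\con(\mathbf q)$, so~\eqref{goal} is one application of $\gamma_3$.
\end{itemize}

It remains to check that the identity $\gamma_j$ just used holds in $\mathbf V$, and hence in $\mathbf W$. If $\mathbf V$ satisfies one of $\beta_1,\beta_2,\beta_3$, this follows from Lemma~\ref{implications}. Otherwise, by Lemma~\ref{crossing}, no occurrence of $x$ or $y$ forms an inversion with a simple letter. Erase from $\mathbf u\approx\mathbf v$ all letters except $x$, $y$, $t$ and, in (a) and (c), $z$. Since the $i$th $x$ and the first $y$ do form an inversion, the result is, up to the order of its sides,
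\begin{align*}
xyzx^2ty^2&\approx yxzx^2ty^2&&\text{in (a)},\\
x^kyx^{3-k}ty^2&\approx yx^3ty^2&&\text{in (b), where }1\le k\le3,\\
xzx^kyx^{2-k}ty^2&\approx xzyx^2ty^2&&\text{in (c), where }1\le k\le2.
\end{align*}
By rule~(iv) we may take $k=3$ in (b) and $k=2$ in (c). Rule~(i) then turns these identities into $\gamma_1$, $\gamma_2$ and $\gamma_3$ respectively.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{proof}

For $n\ge1$, let $L_n$ be the set of all words
$$
x\,z_1\cdots z_n\,x^{e_0}\,t_1z_1^{e_1}\cdots t_nz_n^{e_n}\qquad(e_0,e_1,\dots,e_n\ge1).
$$
We call the displayed powers $x^{e_0},z_1^{e_1},\dots,z_n^{e_n}$ the \emph{tails} of the corresponding letters. Every word in $L_n$ has the following properties.
\begin{itemize}
\item[(A)] For distinct letters $c$ and $d$, the subword $cd$ occurs at most once.
\item[(B)] Every non-first occurrence of a letter $c$, and every subword $c^2$, lies in the tail of $c$.
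\item[(C)] Every tail either ends the word or is followed by a simple letter.
\end{itemize}
Let $\Sigma_n$ consist of the identities~\eqref{double}--\eqref{insert} and all identities $\mathbf w_k[\pi]\approx\mathbf w_k'[\pi]$ with $k<n$.

\begin{lemma}
\label{closed}
If $\mathbf w\in L_n$ and $\mathbf w\approx\mathbf w'$ follows from $\Sigma_n$, then $\mathbf w'\in L_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{deduction}, it suffices to consider distinct words $\mathbf w=\mathbf a\xi(\mathbf s)\mathbf b$ and $\mathbf w'=\mathbf a\xi(\mathbf s')\mathbf b$, where $\mathbf s$ and $\mathbf s'$ are the two sides of an identity from $\Sigma_n$. The image of a multiple letter of $\mathbf s$ contains no simple letter of $\mathbf w$, and by~(A) it is a possibly empty power of one letter. Every identity from $\Sigma_n$ becomes trivial when $x$ is erased, so $\xi(x)$ is a positive power of some letter $c$.

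If the identity is~\eqref{double} or~\eqref{insert}, then the images of all non-first occurrences of $x$ in $\mathbf s$ lie in the tail of $c$ by~(B). The step only changes the length of this tail and leaves it non-empty, so $\mathbf w'\in L_n$. We show that no other identity can occur.

If the identity is~\eqref{squares} or~\eqref{swap}, then $\xi(y)$ is a positive power of a letter $d\ne c$, because $\mathbf w\ne\mathbf w'$. Apply~(B) to the images of the two squares in~\eqref{squares}, or of the last two letters in~\eqref{swap}. It follows that the tails of $c$ and $d$ are adjacent, contrary to~(C).

Finally, let the identity be $\mathbf w_k[\pi]\approx\mathbf w_k'[\pi]$ with $k<n$, and put $\mathbf z=\xi(z_{1\pi}\cdots z_{k\pi})$. This word involves at most $k$ distinct letters, none of them simple in $\mathbf w$. It involves a letter other than $c$, because $\mathbf w\ne\mathbf w'$. If $\mathbf s=\mathbf w_k'[\pi]$, then the subword $\xi(x)^2\mathbf z$ begins in the tail of $c$ and runs past its end, so $\mathbf z$ contains a simple letter by~(C), a contradiction. If $\mathbf s=\mathbf w_k[\pi]$, then the subword $\xi(x)\mathbf z\xi(x)$ must begin at the first occurrence of $c$ and end in its tail. So $\mathbf z$ contains everything between the first two occurrences of $c$. For $c\in\{z_1,\dots,z_n\}$ this includes the simple letter $t_1$, and for $c=x$ it includes $n>k$ distinct letters. Both are impossible.
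\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\mathbf J$ has a finite basis. By Lemma~\ref{deduction}, this basis follows from finitely many of the identities~\eqref{double}--\eqref{series}, so some $\Sigma_n$ defines $\mathbf J$. But for the identity permutation $\varepsilon\in S_n$ we have $\mathbf w_n[\varepsilon]\in L_n$ and $\mathbf w_n'[\varepsilon]\notin L_n$, which contradicts Lemma~\ref{closed}. Thus $\mathbf J$ is non-finitely based.

Let $\mathbf V$ be a proper subvariety of $\mathbf J$. By Proposition~\ref{nine}, it is defined by~\eqref{double}--\eqref{series} together with the set of its identities from $\Delta$. This set is non-empty, so it contains $\gamma_3$ by Lemma~\ref{implications}. The identity $\gamma_3$ alone implies all of~\eqref{series}: since each $z_j$ recurs later, it moves the second $x$ of $\mathbf w_n[\pi]$ to the left across $z_{n\pi},\dots,z_{1\pi}$, one letter at a time. Hence~\eqref{series} can be omitted, and $\mathbf V$ is finitely based. So $\mathbf J$ is a limit variety.

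Now let $\mathbf V$ be any subvariety of $\mathbf J$, and let $M$ be its free monoid of rank four. There are only finitely many reduced words in four letters, so $M$ is finite by Corollary~\ref{reduced}. No identity from $\Delta$ involves more than four letters, so $M$ and $\mathbf V$ satisfy the same identities from $\Delta$. By Proposition~\ref{nine}, the variety generated by $M$ is $\mathbf V$. In particular, $\mathbf J$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{almost Cross}]
By Proposition~\ref{nine}, the variety $\mathbf J$ has finitely many subvarieties. We have just shown that all of them are finitely generated and that $\mathbf J$ is the only one without a finite basis.
\end{proof}

\end{document}
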